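\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\allowdisplaybreaks

\begin{document}
\title{Global smooth solutions of compressible Navier--Stokes equations which do not converge to equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the large time behavior of the compressible Navier--Stokes equations on a torus of any dimension, with a density--dependent viscosity coefficient and a time--independent potential force. For every pressure law with a spinodal region, in particular for the van der Waals law, we construct an arbitrarily small smooth potential and a global smooth solution without vacuum whose velocity tends to zero but whose density has no limit. Its $\omega$--limit set is an arc of static solutions, and the slow motion along this arc can be prescribed.
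\end{abstract}

\section{Introduction}

This paper is about the large time behavior of the system
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\rho_t+\mathrm{div}(\rho u)=0,\\
(\rho u)_t+\mathrm{div}(\rho u\otimes u)+\nabla P(\rho)=\mu\Delta u+\nabla((\mu+\lambda(\rho))\mathrm{div}u)+\rho\nabla\Phi,
\end{array}\right.
\end{equation}
on $\mathbb{T}^N=\mathbb{R}^N/(2\mathbb{Z})^N$, $N\geq1$. The unknowns are the density $\rho$ and the velocity $u$. The potential $\Phi=\Phi(x)$ does not depend on time, so the total energy is a Lyapunov function. One therefore expects a bounded solution to settle down to a static solution,
\begin{equation}\label{static}
u=0,\qquad \nabla P(\rho)=\rho\nabla\Phi .
\end{equation}

In \cite{Zhang}, T. Zhang proved that solutions of small energy in $\mathbb{R}^2$ and $\mathbb{R}^3$ converge to the constant state, for $\lambda=\lambda(\rho)$ and for forces which are integrable in time. His theorem admits some non-monotone pressures. For a force which acts forever, the classical convergence theorems \cite{BdV,FP,NoSt} require an increasing pressure. We show that they fail for \emph{every} pressure law with a spinodal region, even when the solution is smooth and the force is arbitrarily weak.

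Let $0<\bar\rho\leq\infty$. We assume that
\begin{equation}\label{H1}
P,\lambda\in C^\infty((0,\bar\rho)),\qquad \mu>0,\qquad 2\mu+\lambda>0,
\end{equation}
and that, for some $\rho_*\in(0,\bar\rho)$,
\begin{equation}\label{H2}
P'(\rho_*)<0,\qquad \limsup_{\rho\to0}P(\rho)<P(\rho_*)<\liminf_{\rho\to\bar\rho}P(\rho).
\end{equation}
Our main result is as follows.

\begin{thm}\label{main}
Assume (\ref{H1})--(\ref{H2}), and let $1\leq s<\infty$ and $\delta>0$. There are a potential $\Phi\in C^\infty(\mathbb{T}^N)$ with $\|\Phi\|_{W^{2,s}}\leq\delta$, a compact interval $J$ of positive length, and a continuous injective map $J\ni q\mapsto\rho_q\in L^1(\mathbb{T}^N)$, whose values are weak solutions of (\ref{static}), with the following property.

Let $q_*\in C^\infty([0,\infty);J)$ have bounded derivatives of all orders and satisfy
\begin{equation}\label{slow}
\lim_{t\to\infty}\left(t|\dot q_*(t)|+t^2|\ddot q_*(t)|\right)=0.
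\end{equation}
Then (\ref{NS}) has a solution $(\rho,u)\in C^\infty(\mathbb{T}^N\times[0,\infty))$ such that $\rho$ stays in a compact subset of $(0,\bar\rho)$ and
\begin{equation}\label{asy}
\|u(t)\|_{L^\infty}+\|\rho(t)-\rho_{q_*(t)}\|_{L^1}+\left|P(\rho(t))|_{x_1=0}-q_*(t)\right|\leq\frac{C}{1+t},\qquad t\geq0 .
\end{equation}
\end{thm}

\begin{cor}\label{cor}
For this potential there is a global smooth solution, with density bounded above and away from zero, whose $\omega$--limit set is the whole arc $\{(\rho_q,0):q\in J\}$. Its density has no limit as $t\to\infty$, even in the sense of distributions. For any positive function $\omega(t)\to0$ there is also a smooth solution whose density converges in $L^1$, but not at the rate $O(\omega(t))$.
\end{cor}

\begin{rem}
Condition (\ref{H2}) holds for any non-monotone $P$ with $P(0+)=0<P$ and $P(\bar\rho-)=\infty$. It also holds for the van der Waals law
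$$P(\rho)=\frac{\mathsf R\rho}{1-\mathsf b\rho}-\mathsf a\rho^2$$
at every subcritical temperature. The coefficient $\lambda$ may be a constant or $c\rho^\beta$.
\end{rem}

\begin{rem}
Our solutions depend only on $x_1$ and $t$, and $u=0$ on $\{x_1=0\}$ and $\{x_1=1\}$. So the theorem also holds between two no-slip walls. Only $2\mu+\lambda$ enters the proof, so the shear viscosity may depend on $\rho$ as well.
\end{rem}

\begin{rem}
The potential is built from the pressure law, and we make no claim for a given force such as uniform gravity. The solutions are also special: a layer of fluid stays in the spinodal region forever. We do not claim that they are generic or stable, and we do not treat the whole space.
\end{rem}

The proof has two parts. In Section \ref{S2}, we find a small potential for which there is an arc of static solutions made of three layers (liquid, spinodal fluid, vapor) of fixed masses. This leads to an integral equation for $\Phi$. In Section \ref{S3}, we make the fluid travel along this arc. Along each particle path the density obeys a bistable ordinary differential equation. Instead of giving initial data, we prescribe for each particle the time at which it leaves the spinodal region. Then the equation is stable in both directions of time. The resulting fixed point problem has a neutral mode, because its linearization is a convolution with a probability kernel. We remove this mode by letting the exit times depend on the unknown stress. Smoothness is proved in Section \ref{S4}, and the theorem in Section \ref{S5}.

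We close with the related literature. For non-monotone pressures and general forces, Ducomet--Zlotnik \cite{DZ} proved the stabilization of the kinetic and potential energies of symmetric flows with a free boundary. The stability of some two-phase states of the van der Waals fluid is studied in \cite{Chen}. More is known for unforced one-dimensional viscoelasticity, which has the same Lagrangian structure. Pego \cite{Pego} proved convergence to equilibrium when the stress is prescribed at one end. For fixed ends, Andrews--Ball \cite{AB} obtained convergence under a nondegeneracy condition, which says that the roots $v_i(q)$ of $P(1/v)=q$ satisfy no affine relation on an interval; see also Ball--\c{S}eng\"ul \cite{BS}.

The closest result to ours is due to Park--Pego \cite{PP}. They found non-convergent solutions of a nonlocal gradient flow, which is the model of \cite{BS} without inertia, for two nonlinearities (piecewise linear and cubic) violating that condition. The idea of driving a solution along a curve of equilibria by small transfers of mass out of the unstable phase is theirs. In Theorem \ref{main}, inertia is included and no degeneracy of $P$ is assumed; the curve of equilibria is produced by the force. Designing a smooth inhomogeneity to defeat convergence is in the spirit of Pol\'a\v{c}ik--Rybakowski \cite{PR}. The ordinary differential equation along particle paths is the one used in \cite{Hoff,VK,Zhang} to bound the density.

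\section{Static solutions}\label{S2}

We look for solutions with $u=(u^1,0,\dots,0)$ which depend only on $(x_1,t)$. We work in a cell $0\leq x_1\leq L\ell$ of mass $L$, with $u^1=0$ at both ends. The constant $\ell$ is defined below. Let $Ly$, $0\leq y\leq1$, be the mass coordinate, and set
$$x_1=LX(y,t),\qquad \Phi=\phi(x_1/L),\qquad \varepsilon=L^2 .$$
Until Section \ref{S5}, $u$ denotes $X_t=u^1/L$. Let $v=1/\rho$, and let $\theta$ be a primitive of $(2\mu+\lambda(1/v))/v$ with respect to $v$. We regard $v$, $p=P(1/v)$ and $k=dv/d\theta>0$ as smooth functions of $\theta$. In terms of $Q=P-(2\mu+\lambda)\partial_1u^1$, system (\ref{NS}) reads
\begin{equation}\label{L}
\left\{\begin{array}{l}
\theta_t=p(\theta)-Q,\qquad X_y=v(\theta),\qquad X_t=u,\\
\varepsilon u_t+Q_y=\phi'(X),\qquad X(0,t)=0,\quad X(1,t)=\ell .
\end{array}\right.
\end{equation}

By (\ref{H2}) and Sard's theorem, $p$ has a regular value $q_0$ with three consecutive roots, and $p'>0$ at the middle one. For $q$ near $q_0$ we denote these roots by $\theta_1(q)<\theta_2(q)<\theta_3(q)$, and put
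$$v_i(q)=v(\theta_i(q)),\qquad \gamma_i(q)=-p'(\theta_i(q)).$$
Then $\gamma_1,\gamma_3>0>\gamma_2$ and $v_i'=-k(\theta_i)/\gamma_i$. Since $v_2'>0>v_1',v_3'$, we can fix $m_1,m_2,m_3>0$ with
\begin{equation}\label{m}
\sum m_i=1,\qquad \sum m_iv_i'(q_0)=0 .
\end{equation}
Set $\ell=\sum m_iv_i(q_0)$, $X_0=m_1v_1(q_0)$, $y_1=m_1$ and $y_3=m_1+m_2$. Let $i(y)$ equal $1$ on $[0,y_1)$, $2$ on $[y_1,y_3]$ and $3$ on $(y_3,1]$. Until Section \ref{S4}, the positive constants $c,C$ depend only on $P,\mu,\lambda$ and these choices.

Given $\phi$ and $q$, let $S(y,q)$ and $\Xi(y,q)$ solve
\begin{equation}\label{S}
S_y=\phi'(\Xi),\qquad \Xi_y=v_{i(y)}(S),\qquad S(0,q)=q,\quad \Xi(0,q)=0 .
\end{equation}
The pair $(Q,X)=(S,\Xi)$ is a static solution of (\ref{L}) if $\Xi(1,q)=\ell$.

\begin{prop}\label{P2}
For each small $A>0$ there are $\phi\in C_c^\infty((X_0-2A,X_0+2A))$ and a compact interval $J\subset[q_0-CA,q_0+CA]$ of positive length such that
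\begin{equation}\label{phi}
\|\phi^{(j)}\|_{L^\infty}\leq CA^{2-j}\quad(j=0,1,2),\qquad \Xi(1,q)=\ell\quad\textrm{for all }q\in J .
\end{equation}
\end{prop}

\begin{proof}
Let $g_i(q)=\int_{q_0}^qv_i$. In the $i$-th layer, $g_i(S)-\phi(\Xi)$ is constant. So the pressure and the density there have the form $p_i(q,\phi)$ and $\varrho_i(q,\phi)$, where
$$p_i(q,h)=g_i^{-1}(g_i(q)+h),\qquad \varrho_i(q,h)=1/v_i(p_i(q,h)).$$
Suppose that the first interface is at $X=s$, and that the pressure is $q$ to the left of the support of $\phi$ and $\tilde q$ to the right of it. The three layers have masses $m_1,m_2,m_3$ and total length $\ell$ exactly when
\begin{align}
\alpha_1(q)&=s+v_1(q)\int_{-\infty}^s[\varrho_1(q,\phi(X))-\varrho_1(q,0)]\,dX,\label{q1}\\
\alpha_2(\tilde q)&=s-v_2(\tilde q)\int_s^\infty[\varrho_2(\tilde q,\phi(X))-\varrho_2(\tilde q,0)]\,dX,\label{q2}
\end{align}
where $\alpha_1=m_1v_1$ and $\alpha_2=\ell-m_2v_2-m_3v_3$. The pressure is continuous at $X=s$ when $p_1(q,h)=p_2(\tilde q,h)$ for $h=\phi(s)$. As $v_1\neq v_2$, this equation has a unique small solution $h=H(q,\tilde q)$. The function $H$ is smooth and $H(q,q)=0$.

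By (\ref{m}), $\alpha_1(q_0)=\alpha_2(q_0)=X_0$ and $\alpha_1'(q_0)=\alpha_2'(q_0)\neq0$. Let $\phi$ be continuous, supported in $I=[X_0-2A,X_0+2A]$, with $\|\phi\|_{L^\infty}\leq A$. The integrals in (\ref{q1})--(\ref{q2}), and their derivatives in $q$ and $\tilde q$, are $O(A\|\phi\|_{L^\infty})$. Hence the implicit function theorem gives $q(s)$ and $\tilde q(s)$ for $s\in I$. They are of class $C^{j+1}$ if $\phi\in C^j$. In the maximum norm they are Lipschitz functions of $\phi$, with constant $CA$. Since $\alpha_1^{-1}-\alpha_2^{-1}$ vanishes to second order at $X_0$,
\begin{equation}\label{qq}
|q-\tilde q|\leq CA^2,\qquad \left|q'-\frac1{\alpha_1'(q_0)}\right|+\left|\tilde q'-\frac1{\alpha_1'(q_0)}\right|\leq CA .
\end{equation}
Moreover $|q''|+|\tilde q''|\leq C(1+\|\phi'\|_{L^\infty})$ if $\phi\in C^1$.

Fix $\chi\in C_c^\infty((-2,2))$ with $\chi=1$ on $[-1,1]$. For small $A$, the contraction principle solves the equation
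$$\phi(s)=\chi\left(\frac{s-X_0}{A}\right)H(q(s),\tilde q(s))$$
in the above set of functions. The right side has one more derivative than $\phi$, so $\phi$ is smooth. Since $H(q,\tilde q)$ is a smooth multiple of $q-\tilde q$, (\ref{qq}) yields $|\phi|\leq CA^2$ and $|\phi'|\leq CA$, and then $|\phi''|\leq C$. For $|s-X_0|\leq A$ all the conditions above are met, so $\Xi(1,q(s))=\ell$. By (\ref{qq}), $q'(s)\neq0$. We take $J=q([X_0-A,X_0+A])$.
\end{proof}

From (\ref{S}) and (\ref{phi}) we have, for $q\in J$,
\begin{equation}\label{Sb}
|S-q_0|\leq CA,\qquad |S_q|+|\Xi_q|\leq C,\qquad |S_{qq}|\leq C(A).
\end{equation}

\section{Global existence}\label{S3}

We use small parameters $K\leq1/2$ and $\eta$, chosen in this order and depending only on the same data as $C$. We then take any
\begin{equation}\label{par}
0<\varepsilon\leq\eta^2,\qquad 0<A\leq\eta^4,
\end{equation}
with $\phi$ and $J$ from Proposition \ref{P2}, and any $q_*$ as in Theorem \ref{main}. Last comes a large number $t_0$. The symbol $o(1)$ denotes a quantity which tends to zero as $t_0\to\infty$, uniformly in $(y,t)$ and in the unknowns, when everything else is fixed.

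Put
$$r(t)=\frac1{t_0^2+t^2},\qquad a(t)=\int_t^\infty r(s)\,ds .$$
Then $r(t-s)\leq e^{|s|/t_0}r(t)$, $a\leq\pi/t_0$, and $a\leq C\sqrt r$ for $t\geq0$. Let $0\leq\zeta\leq1$ be smooth, with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. We replace $q_*$ by $q_*(t_0)+\zeta(t/t_0)(q_*(t)-q_*(t_0))$. The new function is defined on $\mathbb{R}$, takes values in $J$, is constant for $t\leq t_0$, and is unchanged for $t\geq2t_0$. By (\ref{slow}),
\begin{equation}\label{qs}
\dot q_*=o(\sqrt r),\qquad \ddot q_*=o(r),\qquad a\dot q_*=o(r).
\end{equation}
From now on $S$ and $\Xi$ are evaluated at $(y,q_*(t))$.

Define
$$\|g\|_*=\sup_{t\in\mathbb{R}}r(t)^{-1}\|g\|_{L^2(t,t+1;H^1(0,1))},$$
and let $\mathcal K$ be the set of triples $(z(t),Z(y,t),B(y,t))$ with
$$|z|\leq r\ \textrm{ a.e.},\qquad \|Z\|_*\leq\eta,\qquad \|B\|_*\leq\eta .$$
It is a convex, weakly compact subset of $L^2(\mathbb{R})\times L^2(\mathbb{R};H^1)^2$. To each element we associate
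$$W=-\int_t^\infty B\,ds,\qquad \Sigma=S+W,\qquad b=z+Z,\qquad Q=\Sigma+b,$$
and $M(t)=r(t)+\|Z(t)\|_{H^1}+\|B(t)\|_{H^1}$. Note that $|W|\leq C\eta a$ and $\|M\|_{L^2(t,t+1)}\leq Cr(t)$. Also $\int_t^{t+1}|Q-q_0|\,ds\leq C\eta$ for each $y$. Thus Lemma \ref{ode} of the Appendix applies to the equation
\begin{equation}\label{th}
\theta_t=p(\theta)-Q(y,t).
\end{equation}
It gives three solutions $\theta^i(y,t)=\theta_i(q_0)+O(\eta)$, $i=1,2,3$, defined for all $t$.

We now choose the exit times. With $d_1=(v_2-v_1)(q_0)$ and $d_3=(v_3-v_2)(q_0)$, define two fronts by
\begin{equation}\label{Y}
Y_1(t)=y_1-\frac1{d_1}\int_t^\infty(r+Kz)\,ds,\qquad Y_3(t)=y_3+\frac1{d_3}\int_t^\infty r\,ds .
\end{equation}
They are strictly monotone, $cr\leq|\dot Y_j|\leq Cr$, and they stay in $(0,1)$. On the two open intervals $Y_j(\mathbb{R})$, $j=1,3$, let $T(y)$ be the inverse function of $Y_j$. Set $T=+\infty$ on $[y_1,y_3]$ and $T=-\infty$ at the remaining points. If $T(y)$ is infinite, let $\theta(y,\cdot)=\theta^{i(y)}(y,\cdot)$. Otherwise, let $\theta(y,\cdot)$ be the solution of (\ref{th}) with
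\begin{equation}\label{exit}
\theta(y,T(y))=\theta_{i(y)}^*,\qquad \theta_j^*=\tfrac12(\theta_2(q_0)+\theta_j(q_0)).
\end{equation}
The current phase of a particle is $\iota(y,t)=2$ for $t<T(y)$, and $\iota(y,t)=i(y)$ for $t\geq T(y)$. Let $E=e^{-c|t-T(y)|}$, with $E=0$ if $T(y)$ is infinite. By Lemma \ref{ode} and (\ref{Y}),
\begin{equation}\label{E}
|\theta-\theta^\iota|\leq CE,\qquad \int_0^1E\,dy\leq Cr,\qquad |\{y:\iota(y,t)\neq i(y)\}|\leq Ca .
\end{equation}
In particular, $\theta$ takes its values in a fixed compact set.

We first study the three branch solutions. Let $k_i=k(\theta_i(q_0))$. With $\gamma=\gamma_i(q_0)$, let
$$\pi_i(s)=|\gamma|e^{-\gamma s}\mathbf{1}_{\{\gamma s>0\}} .$$
Each $\pi_i$ is a probability density; $\pi_1,\pi_3$ live on $s>0$, and $\pi_2$ on $s<0$. We shall use the following fact. If $\xi$ is bounded and $\xi_t=-\Gamma\xi+g$, where $\Gamma$ has a fixed sign and $|\Gamma|\geq c$, then
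\begin{equation}\label{lin}
|\xi(t)|\leq\int_{\mathbb{R}}e^{-c|t-s|}|g(s)|\,ds .
\end{equation}

\begin{lem}\label{L1}
Let $\psi=p(\theta^i)-\Sigma$ and $F^i=k(\theta^i)\psi$. Then $\psi=o(\sqrt r)$, $|F^i_t|\leq CM$, and
\begin{equation}\label{Fi}
F^i=\partial_t[v_i(S)]+k_i\,\pi_i*z+O(\eta r).
\end{equation}
\end{lem}

\begin{proof}
Let $\Gamma=-p'(\theta^i)=\gamma_i(q_0)+O(\eta)$. Since $\theta^i_t=\psi-b$, we have
$$\psi_t=-\Gamma(\psi-b)-S_q\dot q_*-B .$$
So (\ref{lin}) and (\ref{qs}) give $\psi=o(\sqrt r)$. Put $\beta=S_q\dot q_*/\gamma_i(S)$ and $\psi_1=\psi+\beta$. Then
$$\psi_{1,t}=-\Gamma(\psi_1-b)-B+\beta_t+(\Gamma-\gamma_i(S))\beta .$$
We have $\theta^i=\theta_i(S+W+\psi)$, hence
\begin{equation}\label{dev}
|\theta^i-\theta_i(S)|\leq Ca+o(\sqrt r).
\end{equation}
By (\ref{Sb}), (\ref{qs}) and (\ref{dev}), the last two terms in the equation for $\psi_1$ are $o(r)$. It follows that $|\psi_1|\leq Cr$ and $|\psi_t|\leq CM$. Therefore
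$$|F^i_t|\leq C|\psi||\psi-b|+C|\psi_t|\leq CM .$$

The function $\pi_i*z$ is the bounded solution of $\xi_t=-\gamma_i(q_0)(\xi-z)$. Applying (\ref{lin}) to $\psi_1-\pi_i*z$, we get $\psi_1=\pi_i*z+O(\eta r)$. Finally, $-k(\theta_i(S))\beta=\partial_t[v_i(S)]$, and replacing $k(\theta_i(S))$ by $k(\theta^i)$ here costs $o(r)$, by (\ref{dev}). This proves (\ref{Fi}).
\end{proof}

Next, define
$$F=k(\theta)(p(\theta)-\Sigma),\qquad z^\sharp(t)=\frac{\int_0^1F\,dy}{\int_0^1k(\theta)\,dy}.$$
The following lemma is the key step.

\begin{lem}\label{L2}
If $K$, and then $\eta$, are small enough, then $|z^\sharp|\leq r$. Moreover,
\begin{equation}\label{F}
\left\|F-\partial_t[v_{i(y)}(S)]\right\|_{L^1(0,1)}\leq Cr,\qquad \|F_t\|_{L^1(0,1)}+|\dot z^\sharp|\leq CM .
\end{equation}
\end{lem}

\begin{proof}
The first inequality in (\ref{F}) follows from (\ref{qs}), (\ref{E}) and (\ref{Fi}). By (\ref{th}), $F_t$ is a smooth function of $(\theta,\Sigma)$ which is affine in $(b,\Sigma_t)$. So it differs from the same expression for $\theta^\iota$ by $O(E(1+M))$. With Lemma \ref{L1}, this gives $\|F_t\|_{L^1}\leq CM$.

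We now compute $\int F\,dy$. By (\ref{phi}),
$$\int_0^1\partial_t[v_{i(y)}(S)]\,dy=\partial_t[\Xi(1,q_*(t))]=0 .$$
Replacing $i(y)$ by $\iota$ in (\ref{Fi}) changes its integral by $O(a|\dot q_*|+ar)=o(r)$. Hence
\begin{equation}\label{bulk}
\int_0^1F^\iota\,dy=\Pi*z+O(\eta r),\qquad \Pi=\sum m_ik_i\pi_i .
\end{equation}

Let $\Theta_j$, $j=1,3$, be the heteroclinic solutions of Lemma \ref{ode}, and $V_j=v(\Theta_j)$. Consider a particle with finite $T=T(y)$, and let $j=i(y)$. Both $F-F^\iota$ and $V_j'(t-T)$ are $O(E)$. Their difference is also $O(\eta e^{C|t-T|})$, by (\ref{het}) and Lemma \ref{L1}. Taking a geometric mean of the two bounds, we find $\sigma\in(0,1)$ such that
$$|F-F^\iota-V_j'(t-T)|\leq C\eta^\sigma E^{1/2}.$$
The functions $\Psi=-V_1'/d_1$ and $\tilde\Psi=V_3'/d_3$ are probability densities with exponential decay. Changing variables from $y$ to $T$ and using (\ref{Y}), we obtain
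\begin{align}
\int_0^1(F-F^\iota)\,dy&=-\Psi*(r+Kz)+\tilde\Psi*r+O(\eta^\sigma r)\nonumber\\
&=-K\Psi*z+O(\eta^\sigma r).\label{front}
\end{align}

Put $\bar k=\sum m_ik_i=\int\Pi$. Then
$$\|\Pi-K\Psi\|_{L^1}=\bar k-K+2K\int(\Psi-\Pi/K)_+\,ds .$$
Since $\Pi>0$ almost everywhere on $\mathbb{R}$, the last integral tends to zero as $K\to0$. We fix $K$ so that $\|\Pi-K\Psi\|_{L^1}\leq\bar k-K/2$. Since $\int k(\theta)\,dy=\bar k+O(\eta)$, (\ref{bulk}) and (\ref{front}) give
$$|z^\sharp|\leq\frac{\bar k-K/2+C\eta^\sigma}{\bar k-C\eta}\,r\leq r$$
for small $\eta$. The bound on $\dot z^\sharp$ now follows from the bound on $F_t$ and from $|\theta_t|\leq C(1+M)$.
\end{proof}

To treat the force, let
$$X=\int_0^yv(\theta)\,dy',\qquad W^\sharp=\int_0^y[\phi'(X)-\phi'(\Xi)]\,dy',\qquad B^\sharp=W^\sharp_t .$$

\begin{lem}\label{L3}
We have $\|B^\sharp\|_*\leq\eta$ and $W^\sharp=-\int_t^\infty B^\sharp ds$. Moreover,
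\begin{equation}\label{v}
\|X-\Xi\|_{L^\infty(0,1)}\leq\|v(\theta)-v_{i(y)}(S)\|_{L^1(0,1)}\leq C(a+\sqrt r).
\end{equation}
\end{lem}

\begin{proof}
Estimate (\ref{v}) follows from (\ref{E}) and (\ref{dev}). It shows that $W^\sharp\to0$ as $t\to\infty$. Since $X_t=\int_0^y(F-k(\theta)b)\,dy'$, (\ref{F}) gives $|X_t-\Xi_t|\leq CM$. Now $B^\sharp(0,t)=0$ and
$$B^\sharp_y=\phi''(X)(X_t-\Xi_t)+(\phi''(X)-\phi''(\Xi))\,\Xi_q\dot q_* .$$
As $X_y\geq c$, we have $\|\phi''(X)\|_{L^2(0,1)}\leq C\sqrt A$. The second term is $o(r)$ by (\ref{qs}) and (\ref{v}). Hence $\|B^\sharp\|_*\leq C\eta^2+o(1)\leq\eta$.
\end{proof}

To treat inertia, let $\kappa=1/k(\theta)$ and
$$w=\int_0^y(F-k(\theta)z^\sharp)\,dy' .$$
Then $w=0$ at $y=0,1$, and $|w_t|\leq CM$ by Lemma \ref{L2}. Let $U$ be the solution in $L^\infty(\mathbb{R};L^2)\cap L^2_{loc}(\mathbb{R};H_0^1)$ of
\begin{equation}\label{U}
\varepsilon U_t-(\kappa U_y)_y=-\varepsilon w_t,\qquad U|_{y=0,1}=0 .
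\end{equation}
It is unique by the energy inequality and Poincar\'e's inequality. It is obtained as the limit of the solutions with zero data at $t=-n$. Put $Z^\sharp=-\kappa U_y$.

\begin{lem}\label{L4}
We have $\|Z^\sharp\|_*\leq\eta$ and $\|U(t)\|_{H^1}\leq Cr(t)$.
\end{lem}

\begin{proof}
Since $\int k(\theta)Z^\sharp dy=0$, we have $\|Z^\sharp\|_{H^1}\leq C\|Z^\sharp_y\|_{L^2}$. Let $I=\int\kappa U_y^2dy$, so that $I\leq C\|Z_y^\sharp\|_{L^2}^2$. By (\ref{U}), $U_t=-Z_y^\sharp/\varepsilon-w_t$. Therefore
$$\dot I=\int\kappa_tU_y^2\,dy+2\int Z^\sharp_yU_t\,dy\leq C(1+M)I-\frac1\varepsilon\|Z_y^\sharp\|_{L^2}^2+C\varepsilon M^2 .$$
We have $\int_s^t(1+M)\leq C(1+t-s)$, and $\varepsilon$ is small. Gronwall's inequality gives
$$I(t)\leq C\varepsilon\int_{-\infty}^te^{-(t-s)}M^2ds\leq C\varepsilon r(t)^2,$$
first for the approximate solutions and then in the limit. Integrating the differential inequality over $(t,t+1)$, we get $\|Z^\sharp\|_*\leq C\varepsilon\leq\eta$.
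\end{proof}

\begin{prop}\label{P3}
The map $(z,Z,B)\mapsto(z^\sharp,Z^\sharp,B^\sharp)$ has a fixed point in $\mathcal K$. At a fixed point, $(\theta,X,Q)$ and $u=w+U$ solve (\ref{L}) on $[0,1]\times\mathbb{R}$.
\end{prop}

\begin{proof}
By Lemmas \ref{L2}--\ref{L4}, the map sends $\mathcal K$ into itself. The weak topology on $\mathcal K$ is metrizable, so for the Schauder--Tychonoff theorem it suffices to check weak sequential continuity.

Let $(z_n,Z_n,B_n)\rightharpoonup(z,Z,B)$. Then $W_n\to W$ pointwise, and $Q_n(y,\cdot)\rightharpoonup Q(y,\cdot)$ in $L^2_{loc}$ for each $y$. The fronts converge uniformly, so $T_n(y)\to T(y)$ in $[-\infty,\infty]$. For fixed $y$, the functions $\theta_n(y,\cdot)$ are bounded and equicontinuous, and every limit point solves (\ref{th}). If $T(y)$ is finite, the limit point satisfies (\ref{exit}). If $T(y)$ is infinite, it stays within $C\eta$ of $\theta_{i(y)}(q_0)$ by (\ref{E}), so it equals $\theta^{i(y)}$. Hence $\theta_n\to\theta$ pointwise. (The same argument shows that $\theta$ is continuous in $(y,t)$.)

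Consequently $z_n^\sharp$, $W_n^\sharp$, $w_n$ and $\kappa_n$ converge pointwise and boundedly. By uniqueness for (\ref{U}), $U_n\rightharpoonup U$. Together with the uniform bounds, this proves the continuity, and a fixed point exists.

At a fixed point, $W=W^\sharp$. So (\ref{S}) gives
\begin{equation}\label{Sig}
\Sigma=q_*+\int_0^y\phi'(X)\,dy' .
\end{equation}
Further,
$$u_y=F-k(\theta)(z+Z)=k(\theta)\theta_t=\partial_tv(\theta),\qquad u|_{y=0,1}=0 .$$
Thus $X_t=u$ and $X(1,t)$ is constant. The constant is $\ell$, by (\ref{v}) with $t\to\infty$. Finally, (\ref{U}) and (\ref{Sig}) give $\varepsilon u_t=-Z_y=-Q_y+\phi'(X)$.
\end{proof}

\section{Regularity}\label{S4}

We show that the solution of Proposition \ref{P3} is smooth. Constants may now depend on all the parameters. We write $v=v(\theta)$, and $L^2_{ul}$ for the space of functions of $t$ whose $L^2$ norms over unit intervals are bounded.

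\begin{lem}\label{L5}
All time derivatives of $u$, $v$, $Q$ and $z$ are bounded.
\end{lem}

\begin{proof}
We prove by induction on $n$ that
\begin{equation}\label{Hn}
\partial_t^ju\in L^\infty(\mathbb{R};L^2)\cap L^2_{ul}(H^1_0),\qquad j\leq n .
\end{equation}
The case $n=0$ is known. The velocity solves $\varepsilon u_t-(\kappa u_y)_y=-p_y+\phi'(X)$. Differentiating $n+1$ times in $t$ gives
\begin{equation}\label{dn}
\varepsilon\partial_t^{n+2}u-(\kappa\,\partial_t^{n+1}u_y)_y=R_y+\partial_t^{n+1}\phi'(X).
\end{equation}
Here $R$ is a sum of products of time derivatives of $v$, with bounded coefficients. Each factor has order at most $n+1$, and each product has total order at most $n+2$. If $R$ and the last term of (\ref{dn}) belong to $L^2_{ul}(L^2)$, then the energy estimate, applied to difference quotients of $\partial_t^nu$, gives (\ref{Hn}) for $n+1$.

For $n=0$, Lemma \ref{L4} shows that $v_t\in L^\infty(L^2)\cap L^2_{ul}(L^\infty)$, which is enough.

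Let $n\geq1$. By (\ref{Hn}), $\partial_t^jv\in L^2_{ul}(L^2)$ for $j\leq n+1$, hence $\partial_t^jv\in L^\infty(L^2)$ for $j\leq n$. We use the two identities $Q=p-\kappa v_t$ and $Q_y=\phi'(X)-\varepsilon u_t$. For $j=0,\dots,n-1$ in turn, they give $\partial_t^jQ\in L^\infty(H^1)$, and then $\partial_t^{j+1}v\in L^\infty$. In each product in $R$ at most one factor has order $n+1$, so $R\in L^2_{ul}(L^2)$. The last term of (\ref{dn}) involves only $\partial_t^ju$ with $j\leq n$, and is treated in the same way. This closes the induction.

The assertion for $z$ follows from (\ref{Sig}) and the formula $z\int k\,dy=\int k(Q-\Sigma)\,dy$.
\end{proof}

By Lemma \ref{L5}, the fronts $Y_j$ have bounded derivatives of all orders, and $|\dot Y_j|\geq cr$. So $T$ is smooth on the two intervals $Y_j(\mathbb{R})$, and each derivative of $T$ is bounded by a power of $1+|T|$. Near an endpoint $y_*$ of either interval, (\ref{Y}) gives
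\begin{equation}\label{T}
|T(y)|\geq\frac c{|y-y_*|} .
\end{equation}

We extend the solution to $y\in\mathbb{R}$ by reflection at the integers, with $\theta,Q$ even and $u$ odd, and we reflect $\phi$ evenly at the multiples of $\ell$. Since $Q_y=0$ at $y=0,1$, the equation
\begin{equation}\label{Qyy}
Q_{yy}=\phi''(X)v-\varepsilon v_{tt}
\end{equation}
holds on $\mathbb{R}^2$.

\begin{prop}\label{P4}
The extended solution belongs to $C^\infty(\mathbb{R}^2)$.
\end{prop}

\begin{proof}
Let $\mathcal C^n$ be the class of functions whose derivatives $\partial_y^l\partial_t^j$, for $l\leq n$ and all $j$, are continuous and grow at most polynomially in $t$. Since $\theta$ is continuous, Lemma \ref{L5} and interpolation give $\theta\in\mathcal C^0$. By (\ref{Qyy}), $\theta\in\mathcal C^n$ implies $Q\in\mathcal C^{n+2}$. It is therefore enough to prove that $Q\in\mathcal C^n$ implies $\theta\in\mathcal C^{n-1}$.

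Assume $Q\in\mathcal C^n$. For any solution of (\ref{th}), the derivative $\xi=\partial_y^l\theta$, $1\leq l\leq n$, satisfies
\begin{equation}\label{xi}
\xi_t=p'(\theta)\xi+g,
\end{equation}
where $g$ involves only $\partial_y^lQ$ and lower derivatives of $\theta$. Time derivatives of $\xi$ are read off from this equation. For $\theta^i$, the coefficient has a fixed sign and is bounded away from zero. Applying (\ref{lin}) to difference quotients, we get $\theta^i\in\mathcal C^n$.

On the intervals where $T$ is finite, $\theta$ is of class $C^n$ by smooth dependence on parameters. We bound its derivatives by induction on $l$. Differentiating (\ref{exit}) $l$ times shows that $|\xi(y,T(y))|$ is at most a power of $1+|T|$. By Lemma \ref{ode}, $p'(\theta)\leq-c$ for $t\geq T+C$, and $p'(\theta)\geq c$ for $t\leq T-C$. Integrating (\ref{xi}) forward and backward from $t=T$, we find
$$|\xi(y,t)|\leq C(1+|T|)^Ce^{-c|t-T|}+C\int e^{-c|t-s|}|g(y,s)|\,ds\leq C(1+|t|)^C,$$
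uniformly in $y$.

It remains to consider an endpoint $y_*$. On one side of it, $\theta=\theta^i$ with $i=i(y_*)$. On the other side, (\ref{E}) and (\ref{T}) give $|\theta-\theta^i|\leq Ce^{-c/|y-y_*|}$, locally uniformly in $t$. There the $y$-derivatives of $\theta-\theta^i$ up to order $n$ are locally bounded. By interpolation, those of order at most $n-1$ tend to zero as $y\to y_*$. Hence $\theta\in\mathcal C^{n-1}$.
\end{proof}

\section{Large time behavior}\label{S5}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $K$ and $\eta$ as in Section \ref{S3}. Choose an integer $n$ so large that $L=1/(n\ell)$ satisfies $L^2\leq\eta^2$. For $A\leq\eta^4$, let $\Phi(x)=\phi(x_1/L)$, with $\phi$ extended by reflection. This is a smooth function of period $2/n$ in $x_1$. By (\ref{phi}), $\|\Phi\|_{W^{2,s}}\leq C(L)A^{1/s}$, which is at most $\delta$ for small $A$.

For $q\in J$, define $\rho_q$ by
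$$\rho_q(L\,\Xi(y,q))=1/v_{i(y)}(S(y,q)),$$
and extend it by reflection. By (\ref{S}) and (\ref{phi}), $\rho_q$ is a weak solution of (\ref{static}). It is piecewise smooth, with two jumps in each cell, and depends continuously on $q$ in $L^1$. The map $q\mapsto\rho_q$ is injective because $P(\rho_q)=q$ near $x_1=0$. None of these choices depends on $q_*$.

Given $q_*$, Propositions \ref{P3} and \ref{P4} provide a smooth solution of (\ref{L}) with $v$ in a compact subset of $(1/\bar\rho,\infty)$. The map $y\mapsto X(y,t)$ is a smooth diffeomorphism, so we obtain a smooth solution of (\ref{NS}) on $\mathbb{T}^N$.

Let $t\geq2t_0$, so that $q_*$ is unchanged and $a+\sqrt r\leq C/t$. By (\ref{F}) and Lemma \ref{L4},
$$|w|+|U|\leq C(|\dot q_*|+r)\leq C/t,$$
which bounds the velocity. At $y=0$ we have $\Sigma=q_*$ and $\theta=\theta^1$, so Lemma \ref{L1} gives $|p-q_*|\leq C/t$ there. Finally, the functions $\rho_q$ have uniformly bounded variation in $x_1$. Changing to the variable $y$ and using (\ref{v}), we get
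$$\|\rho(t)-\rho_{q_*(t)}\|_{L^1}\leq C\|v-v_{i(y)}(S)\|_{L^1(0,1)}+C\|X-\Xi\|_{L^\infty(0,1)}\leq C/t .$$
Enlarging $C$ to cover $0\leq t\leq2t_0$, we obtain (\ref{asy}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Write $J=[\bar q-h,\bar q+h]$. The function $q_*(t)=\bar q+h\sin\log\log(t+3)$ satisfies (\ref{slow}), and every point of $J$ is one of its limit points. The first assertions follow from (\ref{asy}).

For the last one, choose $t_j\to\infty$ with $t_{j+1}\geq t_j^2$ and $\omega(t_j)+1/t_j\leq j^{-2}$. Let $q_*(t_j)=\bar q+h/j$, and interpolate between these times by a fixed smooth step function of $\log t$. Then (\ref{slow}) holds and $\rho(t)\to\rho_{\bar q}$ in $L^1$. Near $x_1=0$ we have $\rho_q=1/v_1(q)$, so $\|\rho_q-\rho_{\bar q}\|_{L^1}\geq c|q-\bar q|$. Hence $\|\rho(t_j)-\rho_{\bar q}\|_{L^1}\geq c/j$ for large $j$, and this is not $O(\omega(t_j))$.
\end{proof}

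\section{Appendix}

For $j=1,3$, let $\Theta_j$ solve $\Theta_j'=p(\Theta_j)-q_0$ with $\Theta_j(0)=\theta_j^*$. It moves monotonically from $\theta_2(q_0)$ at $t=-\infty$ to $\theta_j(q_0)$ at $t=+\infty$, and it approaches both limits exponentially. Fix small closed intervals $\mathcal O_i$ centered at $\theta_i(q_0)$ on which $|p'|\geq c$.

\begin{lem}\label{ode}
Let $Q=Q(t)$, and assume that $\epsilon=\sup_t\int_t^{t+1}|Q-q_0|\,ds$ is small.

(a) For each $i$, the equation $\theta_t=p(\theta)-Q$ has exactly one solution $\theta^i:\mathbb{R}\to\mathcal O_i$, and $|\theta^i-\theta_i(q_0)|\leq C\epsilon$.

(b) Let $j\in\{1,3\}$ and $T\in\mathbb{R}$. The solution with $\theta(T)=\theta_j^*$ exists for all $t$. It lies in $\mathcal O_2$ for $t\leq T-C$ and in $\mathcal O_j$ for $t\geq T+C$. Moreover,
$$|\theta-\theta^2|\leq Ce^{-c(T-t)}\quad(t\leq T),\qquad |\theta-\theta^j|\leq Ce^{-c(t-T)}\quad(t\geq T),$$
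and
\begin{equation}\label{het}
|\theta(t)-\Theta_j(t-T)|\leq C\epsilon e^{C|t-T|} .
\end{equation}
\end{lem}

\begin{proof}
(a) Write $\theta=\theta_i(q_0)+\xi$ and $\gamma=\gamma_i(q_0)$. Bounded solutions are the solutions of
$$\xi=\gamma^{-1}\pi_i*\left[p(\theta_i(q_0)+\xi)+\gamma\xi-Q\right].$$
The bracket equals $q_0-Q+O(\xi^2)$, so the right side is a contraction on a ball of radius $C\epsilon$ in $L^\infty(\mathbb{R})$. The difference of two solutions with values in $\mathcal O_i$ solves a linear equation whose coefficient has a fixed sign and modulus at least $c$. It vanishes by (\ref{lin}).

(b) Gronwall's inequality gives (\ref{het}) as long as $\theta$ stays in a fixed compact neighborhood of $[\theta_1(q_0),\theta_3(q_0)]$. So, for a fixed large $C$ and small $\epsilon$, the distance $|\theta-\theta^j|$ at time $T+C$ is less than a quarter of the length of $\mathcal O_j$. In $\mathcal O_j$ we have $p'\leq-c$. Hence this distance decreases exponentially, and $\theta$ never leaves $\mathcal O_j$. The same argument applies backward in time in $\mathcal O_2$, where $p'\geq c$.
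\end{proof}

\end{document}
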